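\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\Liehat}{\widehat{\mathfrak{L}}}
\newcommand{\Nil}{\mathfrak{N}}
\newcommand{\Rel}{\mathfrak{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cyl}{\mathcal{IC}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\ZYt}{\widetilde{Z}^{Y,t}}
\newcommand{\thetaZ}{\theta^{\widetilde{Z}}}
\newcommand{\rhoZ}{\varrho^{\widetilde{Z}}}
\newcommand{\tauZ}{\tau^{\widetilde{Z}}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\bch}{bch}
\DeclareMathOperator{\ad}{ad}
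\DeclareMathOperator{\col}{col}

\begin{document}

\title[Knots in homology cylinders and the LMO invariant]
{Knots in homology cylinders\\ and the tree-level of the LMO invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be the fundamental group of a compact oriented surface bounded by a
single circle. Massuyeau has shown that the LMO functor defines a symplectic
expansion of $\pi$, and that the tree-reduction of the LMO invariant of a
homology cylinder is equivalent to the total Johnson map relative to this
expansion.

We give a short proof of this theorem. It uses the formal properties of the
functor and the lowest terms of one of its values, and it needs neither claspers
nor any computation with the Kontsevich integral. We also obtain a direct proof
that the trees of degree $[k,2k[$ compute the $k$-th infinitesimal Morita
homomorphism.
\end{abstract}

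\maketitle

\section*{Introduction}

Habegger and Masbaum discovered that the tree part of the Kontsevich integral of
a string link is equivalent to its Milnor invariants \cite{HM}. For
$3$-manifolds, string links are replaced by homology cylinders over a surface
$\Sigma$, and Milnor invariants by Johnson homomorphisms \cite{GL,Habegger}.
Cheptea, Habiro and Massuyeau extended the Le--Murakami--Ohtsuki invariant to a
functor $\Zt$ on cobordisms, and they recognized the first non-trivial Johnson
homomorphism of a homology cylinder $C$ in the leading term of the
tree-reduction $\ZYt(C)$ \cite{CHM}.

The entire series $\ZYt(C)$ was then interpreted by Massuyeau
\cite[Proposition 5.6, Theorems 5.8 and 5.13]{Mas}. By evaluating $\Zt$ on knots
in $\Sigma\times[-1,1]$, he obtains a \emph{symplectic expansion} $\thetaZ$ of
$\pi=\pi_1(\Sigma)$. Through this expansion, the action of $C$ on the nilpotent
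quotients of $\pi$ becomes an automorphism $\rhoZ(C)$ of a complete free Lie
algebra, and his theorem is the identity
$$
\log \rhoZ(C) = -\eta\big(\log_\star \ZYt(C)\big),
$$
where $\eta$ is the usual isomorphism from trees to symplectic derivations. He
deduces that, on the $k$-th term of the Johnson filtration, the degree $[k,2k[$
part of $\ZYt$ is the Lie version $m_k$ of Morita's homomorphism \cite{Morita}.
We refer to \cite{survey} for a survey, and to \cite{Vera} for a leading-term
analogue about Johnson--Levine homomorphisms. As far as we know, \cite{Mas}
contains the only proof of the full theorem.

In this paper we prove the same statements, for the same expansion and for all
homology cylinders. Three observations remove the technical parts of the
original proof.

First, we consider knots in $C$ itself. In \cite{Mas}, a knot is conjugated by
$C$, which is usually not invertible, so that inverses are built degree by
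degree with claspers. We construct instead a homomorphism $\kappa_C$ on
$\pi_1(C)$, and we compare its restrictions to the top and bottom surfaces.

Second, we prove the product formula for $\kappa_C$ \emph{before} its homotopy
invariance. The formula does not see how the two factors are linked, and this
implies invariance under crossing changes. The product is then associative, so
it must be the Baker--Campbell--Hausdorff series. This replaces the arguments of
\cite{Mas} that involve the Kontsevich integral, the associativity isomorphisms
and Bar-Natan's theorem on homotopy string links \cite{BN}.

Third, we prove \emph{last} that $\thetaZ$ is symplectic. In \cite{Mas} this is
an all-degree computation of $\Zt$ on a boundary knot. Here it follows by
applying the displayed identity to the Dehn twist along the boundary.

The paper is organized as follows. In \S\ref{sec:trees} we recall the map $\eta$
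and we describe the third homology of a free nilpotent Lie algebra by trees,
without the spectral sequence computation of Igusa and Orr \cite{IO}. In
\S\ref{sec:expansions} we review expansions and prove two elementary lemmas. In
\S\ref{sec:Morita} we compute $m_k$ from the total Johnson map. The main theorem
is Theorem~\ref{th:main} in \S\ref{sec:LMO}; its proof does not depend on
\S\ref{subsec:fission} or \S\ref{sec:Morita}, which serve only for
Corollary~\ref{cor:Morita}.

No result of \cite{Mas} is used, but we borrow its definitions (of $\thetaZ$, of
$m_k$ and of the fission map) and its strategy of adding an auxiliary knot,
which goes back to \cite[\S 12]{HM}. The fusion of bottom tangles belongs to
Habiro's calculus \cite{Habiro}, and versions of $\Zt$ for tangles in cobordisms
have been studied by Katz \cite{Katz} and Nozaki \cite{Nozaki}. The comparison of
$m_k$ with Morita's original homomorphism \cite[Proposition 4.3]{Mas} is a
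separate matter, which we do not revisit.

\medskip
\noindent\textbf{Conventions.}
Coefficients are rational. The surface $\Sigma$ is compact, connected and
oriented, of genus $g\geq1$, with one boundary component. (For $g=0$ there is
nothing to prove.) We set $\pi:=\pi_1(\Sigma,*)$ with $*\in\partial\Sigma$, and
$\zeta:=[\partial\Sigma]\in\pi$. Loops are composed from left to right, and
$\Gamma_k$ denotes the lower central series. The meridians and parallels of
\cite{CHM} give a basis $(a_i,b_i)$ of $H:=H_1(\Sigma)$, with intersection
numbers $\omega(a_i,b_j)=\delta_{ij}$. The free Lie algebra $\Lie$ on $H$ is
graded by the \emph{weight}, and $\Liehat$ is its completion. We set
$\Nil_k:=\Lie/\Lie_{>k}$, and we also write $\omega:=\sum_i[a_i,b_i]\in\Lie_2$.

\section{Trees and free Lie algebras}\label{sec:trees}

In this section, we pass from trees to derivations of $\Liehat$, and then to
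homology classes of $\Nil_k$.

\subsection{Trees and derivations}\label{subsec:trees}

A \emph{tree} is a connected Jacobi diagram without loop, whose univalent
vertices, or \emph{legs}, are colored. Its \emph{degree} is the number of
trivalent vertices, and a \emph{strut} is a tree of degree $0$. We work modulo
the AS and IHX relations. A tree $T$ rooted at a leg $v$ is read as a Lie
monomial $T_v$ in the colors of the other legs: a vertex with cyclic order
(root, $y$, $x$) stands for $[x,y]$. This identifies the space of rooted trees
with the free Lie algebra on the colors. For a color $x$, we set
$$
\nabla_x T:=\sum_{\col(v)=x} T_v .
$$

Let $\T_d$ be the space spanned by the trees of degree $d\geq1$ with colors
$a_i,b_i$. It is well known that, over $\Q$, the formula
$\eta(T):=\sum_v \col(v)\otimes T_v$ defines an isomorphism from $\T_d$ onto the
kernel of the bracket $H\otimes\Lie_{d+1}\to\Lie_{d+2}$ (see \cite{Levine}). We
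regard $h\otimes u$ as the derivation of $\Liehat$ given on $H$ by
$x\mapsto\omega(h,x)u$; it sends $\omega$ to $[h,u]$. Thus $\eta$ identifies
$\prod_{d\geq1}\T_d$ with the space of weight-increasing derivations that kill
$\omega$, and
\begin{equation}\label{eq:eta}
\eta(t)(a_i)=-\nabla_{b_i}t,\qquad \eta(t)(b_i)=\nabla_{a_i}t .
\end{equation}

\subsection{The third homology group of $\Nil_k$}\label{subsec:fission}

In the Koszul complex of a Lie algebra, we have $\partial(u\wedge v)=-[u,v]$ and
\begin{equation}\label{eq:d3}
\partial(u\wedge v\wedge x)=x\wedge[u,v]+u\wedge[v,x]+v\wedge[x,u].
\end{equation}
We use two classical facts \cite[Chapter 7]{Weibel}: $H_3(\Lie)=0$ and, by
Hopf's formula, $H_2(\Nil_j)$ is concentrated in weight $j+1$. We embed
$H\otimes\Lie_{\geq2}$ in $\Lambda^2\Lie$ by $h\otimes u\mapsto h\wedge u$.

At a trivalent vertex $p$ of a tree $T$, let $T_p^1,T_p^2,T_p^3\in\Lie$ be the
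three branches in cyclic order. The \emph{fission} of $T$ is
$\phi(T):=\sum_p T_p^3\wedge T_p^2\wedge T_p^1$. It satisfies
\begin{equation}\label{eq:fission}
\partial\phi(T)=\eta(T).
\end{equation}
Indeed, by \eqref{eq:d3}, each edge at $p$ contributes $u\wedge u'$, where
$u,u'$ are the two rooted trees obtained by cutting this edge and $u'$ contains
$p$. The two contributions of an internal edge cancel, and the edge leading to a
leg $v$ gives $\col(v)\wedge T_v$.

Since $H_3(\Lie)=0$, it follows that $\phi(t)$ is well defined up to boundaries
for $t\in\T_d$. If $d\geq k$, it projects to a cycle of $\Lambda^3\Nil_k$, whose
class we denote by $\Phi(t)$. This class has weight $d+2$.

\begin{proposition}\label{prop:H3}
The map $\Phi$ vanishes on $\T_d$ for $d\geq2k$, and it restricts to an
isomorphism $\bigoplus_{d=k}^{2k-1}\T_d\to H_3(\Nil_k)$.
\end{proposition}

\begin{proof}
Set $\Rel:=\Lie_{>k}$. As $\Lie$ is spanned by left-normed brackets, $\T_d$ is
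spanned by trees in which every trivalent vertex is adjacent to a leg. At such a
vertex, the other two branches carry $d+1$ legs. If $d\geq2k$, one of them
belongs to $\Rel$, which proves the first assertion.

Let $c\in\Lambda^3\Lie$ lift a cycle of $\Lambda^3\Nil_k$, so that
$\partial c\in\Lie\wedge\Rel$. By \eqref{eq:d3} with $x\in\Rel$, and by induction
on the weight of the first factor, we have
$\Lie\wedge\Rel=H\wedge\Rel+\partial(\Lie\wedge\Lie\wedge\Rel)$. So we can choose
the lift with $\partial c\in H\wedge\Rel$. Since $\partial\partial c=0$, we have
$\partial c=\eta(t)$ for some $t$ of degree $\geq k$. Then $c-\phi(t)$ is a cycle
of $\Lambda^3\Lie$, hence a boundary. This proves the surjectivity.

Suppose that $\Phi(t)=0$, where $t\in\T_d$ and $k\leq d<2k$. By
\eqref{eq:fission}, $\eta(t)$ belongs to $\partial(\Lie\wedge\Lie\wedge\Rel)$. In
weight $d+2\leq 2k+1$, we can identify $\Lie\wedge\Rel$ with $\Lie\otimes\Rel$.
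View $\Lie$ inside the tensor algebra of $H$, and define
$q:\Lie\otimes\Rel\to H\otimes\Rel$ by restricting the map
$$
q(h_1h_2\cdots h_m\otimes x):=h_1\otimes[h_2,[\dots,[h_m,x]\dots]].
$$
Then $q([u,v]\otimes x)=q(u\otimes[v,x])-q(v\otimes[u,x])$ for $u,v\in\Lie$, so
that $q$ kills the boundaries \eqref{eq:d3}. But $q$ is the identity on
$H\otimes\Rel$. Hence $\eta(t)=0$, and $t=0$.
\end{proof}

\section{Expansions and the total Johnson map}\label{sec:expansions}

In this section, we recall how homology cylinders act on $\Liehat$, and we give
criteria for recognizing a symplectic expansion.

\subsection{The action of homology cylinders}

The series $\bch(u,v):=\log(e^ue^v)$ is a group law on $\Liehat$. A
\emph{group-like expansion} of $\pi$ is a map $\theta=\exp\circ\,\kappa$, where
$\kappa:\pi\to(\Liehat,\bch)$ is a homomorphism such that the weight $1$ part of
$\kappa(x)$ is the homology class of $x$. The weight $2$ part of $\kappa(\zeta)$
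is then $-\omega$, and $\theta$ is \emph{symplectic} if $\kappa(\zeta)=-\omega$.
The image by $\kappa$ of a basis of $\pi$ generates $\Liehat$ freely and
topologically. Classically, $\kappa$ embeds $\pi/\Gamma_{k+1}\pi$ into $\Nil_k$,
and it identifies $\Nil_k$ with the Malcev Lie algebra $\mathfrak m_k$ of this
group \cite[Appendix A]{Quillen}.

Let $\cyl$ be the monoid of \emph{homology cylinders}: these are the cobordisms
$C$ from $\Sigma$ to itself whose top and bottom inclusions $c_+,c_-$ induce the
same isomorphism in integral homology. We base $\pi_1(C)$ on the vertical segment
over $*$. By Stallings' theorem \cite{Stallings}, $c_\pm$ induce isomorphisms
$\pi/\Gamma_{k+1}\pi\to\pi_1(C)/\Gamma_{k+1}\pi_1(C)$. So $c_-^{-1}c_+$ acts on
each $\mathfrak m_k\simeq\Nil_k$, and in the limit we get an automorphism
$\varrho^\theta(C)$ of $\Liehat$. Explicitly, for $x,x'\in\pi$,
\begin{equation}\label{eq:rho}
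c_+(x)\equiv c_-(x') \bmod \Gamma_{k+1}\pi_1(C)
\ \Longrightarrow\
\varrho^\theta(C)(\kappa(x))\equiv\kappa(x') \bmod \Liehat_{>k}.
\end{equation}
This automorphism fixes $\kappa(\zeta)$. It is the identity modulo
$\Liehat_{>1}$, so its logarithm is a weight-increasing derivation. It is
equivalent to Kawazumi's \emph{total Johnson map} \cite{Kawazumi}
$$
\tau^\theta(C):=\varrho^\theta(C)|_H-\Id_H\ \in\prod_{d\geq1}H\otimes\Lie_{d+1},
$$
where $d$ is called the degree. The $k$-th term $\cyl[k]$ of the \emph{Johnson
filtration} consists of those $C$ acting trivially on $\pi/\Gamma_{k+1}\pi$.
Equivalently, $\log\varrho^\theta(C)$ starts in degree $\geq k$. In this case,
the exponential series shows that
\begin{equation}\label{eq:truncation}
\tau^\theta_{[k,2k[}(C)=\big(\log\varrho^\theta(C)\big)_{[k,2k[},
\end{equation}
where the subscript selects the degrees $k,\dots,2k-1$.

\subsection{Two criteria}

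The first lemma is classical; compare Lazard \cite{Lazard}.

\begin{lemma}\label{lem:bch}
A Lie series $F(u,v)=u+v+\frac12[u,v]+(\text{weight}\geq3)$ which is associative
is equal to $\bch(u,v)$.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be a real free nilpotent Lie algebra of rank two. Then $F$ is
an associative polynomial law on $\mathfrak n$, and $F(su,tu)=(s+t)u$ for all
scalars $s,t$. So $(\mathfrak n,F)$ is a Lie group whose exponential map is the
identity. Its Lie bracket is the antisymmetrization of the quadratic part of $F$,
which is the bracket of $\mathfrak n$. By the Baker--Campbell--Hausdorff theorem,
$F=\bch$ on $\mathfrak n$, whatever the nilpotency class.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $\theta$ be a group-like expansion, and let $D\in\cyl$ be the mapping
cylinder of the Dehn twist along $\partial\Sigma$. If $\varrho^\theta(D)$ fixes
$\omega$, then $\theta$ is symplectic.
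\end{lemma}

\begin{proof}
The twist acts on $\pi$ as the conjugation by $\zeta^{\pm1}$. Hence
$\varrho^\theta(D)=e^{A}$, where $A=\pm\ad\kappa(\zeta)$. Since
$e^A-1=(1+A/2+\cdots)A$ and the first factor is invertible, we get
$[\kappa(\zeta),\omega]=0$. So every homogeneous component of $\kappa(\zeta)$
commutes with $\omega$. Commuting elements of $\Lie$ are linearly dependent,
because subalgebras of $\Lie$ are free (the Shirshov--Witt theorem
\cite[Chapter 2]{Reutenauer}). Thus $\kappa(\zeta)$ reduces to its weight $2$
part, which is $-\omega$.
\end{proof}

\section{Computation of the infinitesimal Morita homomorphisms}\label{sec:Morita}

In this section, $\theta$ is any symplectic expansion and $C\in\cyl[k]$. We first
recall the definition of $m_k(C)\in H_3(\mathfrak m_k)$. Choose
$\xi\in\Lambda^2\mathfrak m_{2k+1}$ such that $\partial\xi=\log\zeta$, and let
$\bar\xi$ be its image in $\Lambda^2\mathfrak m_{2k}$. Choose
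$c\in\Lambda^3\mathfrak m_{2k}$ such that $\partial c=\bar\xi-C\cdot\bar\xi$.
Then $m_k(C)$ is the class of the image of $c$ in
$\Lambda^3\mathfrak m_k$.\footnote{The definition printed in \cite[\S4.1]{Mas}
asks for $\partial\xi=-\log\zeta$, whereas the proof of
\cite[Theorem 4.4]{Mas} computes with $\sum_i a_i\wedge b_i$, whose boundary
corresponds to $+\log\zeta$. We follow the latter normalization. The former
would change $m_k$ into $-m_k$.}

\begin{theorem}\label{th:Morita}
The class $m_k(C)$ is well defined, and the isomorphism
$\theta_*:H_3(\mathfrak m_k)\to H_3(\Nil_k)$ sends it to
$-\Phi\,\eta^{-1}\tau^\theta_{[k,2k[}(C)$.
\end{theorem}

\begin{proof}
Identify $\mathfrak m_j$ with $\Nil_j$ by $\theta$, and set
$\psi:=\varrho^\theta(C)$. Since $\psi$ fixes $\omega$, the derivation
$\delta:=\log\psi$ equals $\eta(t)$ for a series of trees $t$ of degrees
$\geq k$. It acts on the Koszul complex of $\Nil_{2k}$, where it is nilpotent and
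commutes with $\partial$. Take $\xi:=\sum_i a_i\wedge b_i$. By \eqref{eq:eta} and
\eqref{eq:fission}, we have $\delta\bar\xi=\partial\phi(t)$. Hence
$$
\bar\xi-\psi\bar\xi=\partial c
\quad\text{where}\quad
c:=-\sum_{n\geq0}\frac{\delta^n\phi(t)}{(n+1)!}.
$$
As $\delta$ vanishes on $\Nil_k$, the image of $c$ in $\Lambda^3\Nil_k$ is that
of $-\phi(t)$. Proposition~\ref{prop:H3} and \eqref{eq:truncation} give the
formula.

It remains to see that the choices do not matter. By Proposition~\ref{prop:H3},
$H_3(\Nil_{2k})$ has weights $\geq2k+2$ while $H_3(\Nil_k)$ has weights
$\leq2k+1$. So the map between them is zero, and the choice of $c$ is irrelevant.
The map $H_2(\Nil_{2k+1})\to H_2(\Nil_{2k})$ is also zero for reasons of weight.
So another choice of $\xi$ adds a boundary $\partial e$ to $\bar\xi$. We can then
add $e-\psi e$ to $c$, and this chain vanishes in $\Lambda^3\Nil_k$.
\end{proof}

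\section{The LMO functor modulo loops}\label{sec:LMO}

In this section, we derive from $\Zt$ a homomorphism
$\kappa_C:\pi_1(C)\to(\Liehat,\bch)$ for every homology cylinder $C$, and we
deduce the main theorem.

\subsection{What we need about the functor}

We recall from \cite{CHM} that a \emph{Lagrangian cobordism} $M$ is the exterior
of a framed oriented tangle $\gamma$ in a homology cube. This tangle consists of
top arcs $\gamma_i^+$, with trivial linking matrix, and of bottom arcs
$\gamma_j^-$, each of which runs from its right endpoint to its left endpoint.
The source and the target of $M$ carry parenthesized words in a letter $\bullet$,
with one letter for each arc. The product $M\circ N$ has $N$ on top of $M$, and
$\otimes$ is juxtaposition.

Two cobordisms will be used. The counit $\varepsilon:\bullet\to\varnothing$
deletes the bottom arc below which it is attached. The product
$\mu:(\bullet\bullet)\to\bullet$ \emph{fuses} two adjacent bottom arcs by joining
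their inner endpoints. We have
$\varepsilon\circ\mu=\varepsilon\otimes\varepsilon$.

The value $\Zt(M)$ is a series of Jacobi diagrams with colors $i^+,j^-$, in which
no strut has two top colors. We use the following three properties.
\begin{enumerate}
\item[(Z1)] $\Zt$ is a tensor-preserving functor \cite[\S4]{CHM}. The tensor
product of diagrams is the disjoint union $\sqcup$. The composition $D\circ E$ is
the sum of all ways of gluing all the $i^+$-legs of $D$ to all the $i^-$-legs of
$E$, for every $i$. The identity $\Id_g$ is the $\sqcup$-exponential of the sum
of the struts joining $i^-$ to $i^+$.
\item[(Z2)] $\Zt(M)$ is the $\sqcup$-exponential of a series of connected
diagrams, whose strut part is half the linking matrix of $\gamma$
\cite[Lemma 4.12]{CHM}. In particular, the strut joining two distinct colors has
their linking number as its coefficient.
\item[(Z3)] The trees of $\log_\sqcup\Zt(\mu)$ having exactly one $1^-$-leg,
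rooted at that leg, form a Lie series $F(2^+,1^+)$ which begins with
$F(u,v)=u+v+\frac12[u,v]+\cdots$ (see the low-degree values in
\cite[\S5]{CHM}).
\end{enumerate}
Some normalization such as (Z3) is unavoidable, since multiplying each diagram of
degree $d$ by $\lambda^d$ preserves (Z1) and (Z2).

Gluing cannot destroy a loop. Hence the reduction $Z$ of $\Zt$ modulo looped
diagrams is again a functor, and $Z(M)$ is the exponential of a series of trees.
We work modulo looped diagrams from now on. A tree whose legs all have the same
color is a strut, or else it vanishes by AS. Therefore $Z(\varepsilon)$ is the
empty diagram $\varnothing$. In other words, \emph{deleting a bottom arc amounts
to setting its color to zero}.

We fix a word $w$ of length $g$ on both sides of each $C\in\cyl$. (Any word will
do, and \cite{Mas} takes the right-handed one.) We rename the colors $i^-$ and
$i^+$ as $a_i$ and $b_i$; these classes are the oriented meridians of
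$\gamma_i^-$ and $\gamma_i^+$. The linking matrix of $C$ is that of the trivial
cylinder, so that
$$
Z(C)=\Id_g\sqcup\,\ZYt(C)
$$
where $\ZYt(C)$ has no strut. The product $D\star E$ is the sum of all ways of
gluing \emph{some} $b_i$-legs of $D$ to \emph{some} $a_i$-legs of $E$, for every
$i$. It makes the space of strutless diagrams into a complete Hopf algebra, whose
primitive elements are the connected diagrams \cite[\S8]{CHM}. Thus
$\log_\star\ZYt(C)$ belongs to $\prod_{d\geq1}\T_d$. We also regard $\Liehat$ as
the space of series of trees with one root, colored by a new color $r$. The same
rule defines $\star$ when one factor has such a root. It remains associative,
because both bracketings of a triple product enumerate the same gluings.

All our diagrammatic computations are instances of the next lemma.

\begin{lemma}\label{lem:graft}
Let $s$ be a series of trees, and let $T$ be a tree with distinguished legs
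$v_1,\dots,v_n$. Let $x_1,\dots,x_n$ be colors. The sum of all ways of gluing
each $v_j$ to an $x_j$-leg of $\exp_\sqcup(s)$ is $T'\sqcup\exp_\sqcup(s)$, where
$T'$ is obtained from $T$ by grafting $\nabla_{x_j}s$ at $v_j$ for every $j$.
\end{lemma}

\begin{proof}
Gluing two legs of $T$ to the same tree creates a loop. So, in the term
$s^{\sqcup m}/m!$, the legs $v_j$ must choose distinct factors. There are
$m!/(m-n)!$ such choices, and each gives $T'\sqcup s^{\sqcup(m-n)}/m!$.
\end{proof}

\subsection{Bottom knots in a homology cylinder}

A \emph{bottom knot} $K$ in $C\in\cyl$ is an additional framed bottom arc, placed
on the left of the arcs $\gamma_j^-$. We give it the color $r$. The top arcs are
unchanged, so that the exterior of $K$ is a Lagrangian cobordism
$C_K:w\to(\bullet w)$. By joining the endpoints of $K$ to $*$ along
$\partial\Sigma$, we get a class $\ell(K)\in\pi_1(C)$, and every class arises in
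this way. Deleting $K$ gives $Z(C_K)|_{r=0}=Z(C)$.

\begin{definition}
Let $\kappa_C(K)\in\Liehat$ be the sum of the trees in $\log_\sqcup Z(C_K)$ that
have exactly one $r$-leg. Equivalently, the \emph{$r$-linear part} of $Z(C_K)$,
made of the diagrams with exactly one $r$-leg, is $\kappa_C(K)\sqcup Z(C)$.
\end{definition}

Now let $K_1,K_2$ be disjoint bottom knots, with the endpoints of $K_1$ on the
right of those of $K_2$. Their fusion $K_1K_2$ runs along $K_1$ and then along
$K_2$, so that $\ell(K_1K_2)=\ell(K_1)\ell(K_2)$.

\begin{lemma}\label{lem:fusion}
We have $\kappa_C(K_1K_2)=F\big(\kappa_C(K_1),\kappa_C(K_2)\big)$, however $K_1$
and $K_2$ are linked.
\end{lemma}

\begin{proof}
Let $E:w\to((\bullet\bullet)w)$ be the exterior of $K_1\cup K_2$. Give $K_i$ the
color $r_i$, and write $Z(E)=\exp_\sqcup(s)$. By deleting one knot or both, we
see that
$$
(\nabla_{r_i}s)|_{r_1=r_2=0}=\kappa_C(K_i)
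\quad\text{and}\quad Z(E)|_{r_1=r_2=0}=Z(C).
$$
We have $C_{K_1K_2}=(\mu\otimes\Id_w)\circ E$. Since
$Z(\varepsilon\circ\mu)=\varnothing$, the $r$-linear part of $Z(\mu)$ is $F$. So
the $r$-linear part of $Z(C_{K_1K_2})$ is obtained by gluing the $u$-legs and
$v$-legs of $F(u,v)$ to $r_1$-legs and $r_2$-legs of $Z(E)$, and by discarding
the terms in which some $r_i$-leg is left over. By Lemma~\ref{lem:graft}, the
result is $F(\kappa_C(K_1),\kappa_C(K_2))\sqcup Z(C)$.
\end{proof}

\begin{lemma}\label{lem:homotopy}
The series $\kappa_C(K)$ depends only on $\ell(K)$.
\end{lemma}

\begin{proof}
Two bottom knots with the same class in $\pi_1(C)$ are related by isotopies,
crossing changes and changes of framing.

Let $K'$ differ from $K$ by a crossing change in a small ball. Pick a point of
$K$ which comes after the first strand of the crossing and before the second.
Drag this point down to the bottom surface, between the endpoints of $K$, by an
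isotopy that avoids the ball. This presents $K$ as a fusion $K_1K_2$, and $K'$ as
a fusion $K_1'K_2'$, where the changed crossing is \emph{between} the two
components. Taken alone, $K_i'$ is isotopic to $K_i$. Lemma~\ref{lem:fusion}
gives $\kappa_C(K')=\kappa_C(K)$.

A change of framing is a fusion with a small framed unknotted arc $O$. The
cobordism $C_O$ is the tensor product of a cobordism $\varnothing\to\bullet$ with
$C$. Hence no tree of $Z(C_O)$ mixes $r$ with another color, and
$\kappa_C(O)=0$. We conclude by Lemma~\ref{lem:fusion}, since $F(u,0)=u$.
\end{proof}

Thus $\kappa_C$ is a map on $\pi_1(C)$. For the trivial cylinder
$U:=\Sigma\times[-1,1]$, we write $\kappa:=\kappa_U$ and we set
$$
\thetaZ:=\exp\circ\,\kappa .
$$
This is the map defined in \cite[\S5.2]{Mas}.

\begin{proposition}\label{prop:expansion}
For all $C\in\cyl$, the map $\kappa_C:\pi_1(C)\to(\Liehat,\bch)$ is a
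homomorphism. Moreover, $\thetaZ$ is a group-like expansion.
\end{proposition}

\begin{proof}
Any two loops can be represented by disjoint bottom knots. So the last two lemmas
give $\kappa_C(xy)=F(\kappa_C(x),\kappa_C(y))$. By (Z2), the weight $1$ part of
$\kappa(K)$ is
$\sum_i\operatorname{lk}(K,\gamma_i^-)a_i+\operatorname{lk}(K,\gamma_i^+)b_i$,
which is the homology class of $K$.

It remains to show that $F=\bch$. The series $F$ does not depend on the genus, so
we may take $g=2$. Let $x_1,x_2,x_3$ be part of a basis of $\pi$. The series
$\kappa(x_i)$ have linearly independent weight $1$ parts, so that they satisfy no
non-trivial Lie relation. The identity $(x_1x_2)x_3=x_1(x_2x_3)$ then shows that
$F$ is associative, and Lemma~\ref{lem:bch} applies.
\end{proof}

\subsection{The tree-reduction and the total Johnson map}

We denote by $\rhoZ$ and $\tauZ$ the maps $\varrho^\theta$ and $\tau^\theta$ for
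$\theta=\thetaZ$.

\begin{theorem}[Massuyeau]\label{th:main}
The expansion $\thetaZ$ is symplectic. For every $C\in\cyl$, the series
$Y:=\ZYt(C)$ satisfies
\begin{equation}\label{eq:conjugation}
\rhoZ(C)(y)=Y\star y\star Y^{-1}\quad\text{for all } y\in\Liehat,
\end{equation}
where $Y^{-1}$ is the inverse for $\star$, and
\begin{equation}\label{eq:log}
\log\rhoZ(C)=-\eta(\log_\star Y).
\end{equation}
In particular, $\ZYt(C)$ and $\tauZ(C)$ determine each other.
\end{theorem}

\begin{proof}
Set $\varrho:=\rhoZ(C)$ and $s:=\log_\sqcup Y$. We define two continuous Lie
endomorphisms $\iota_\pm$ of $\Liehat$ by
$$
\iota_-:\ a_i\mapsto a_i,\ \ b_i\mapsto b_i+\nabla_{a_i}s
\qquad\text{and}\qquad
\iota_+:\ a_i\mapsto a_i+\nabla_{b_i}s,\ \ b_i\mapsto b_i .
$$

Let $K$ be a bottom knot in $U$, and put $x:=\ell(K)$. Then $U_K\circ C$ is the
exterior of a bottom knot in $C$ representing $c_-(x)$. The $r$-linear part of
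$Z(U_K)$ is $\kappa(x)\sqcup\Id_g$. When we compose it with $Z(C)$, every
$b_i$-leg of $\kappa(x)$ is glued to an $a_i$-leg of $Z(C)$, while $\Id_g$ leaves
the other legs as they are. Since $\nabla_{a_i}\log_\sqcup Z(C)=b_i+\nabla_{a_i}s$,
Lemma~\ref{lem:graft} shows that the result is $\iota_-(\kappa(x))\sqcup Z(C)$.

Similarly, $(\Id_\bullet\otimes C)\circ U_K$ is the exterior of a bottom knot
which goes up along the vertical boundary of $C$, follows $K$ near the top, and
comes back down. This knot represents $c_+(x)$. Now the $a_i$-legs of $\kappa(x)$
are glued to $b_i$-legs of $Z(C)$, and we get $\iota_+(\kappa(x))\sqcup Z(C)$.
Thus we have
$$
\kappa_C\circ c_\pm=\iota_\pm\circ\kappa .
$$

Given $x\in\pi$ and $k\geq1$, choose $x'$ as in \eqref{eq:rho}. The homomorphism
$\kappa_C$ sends $\Gamma_{k+1}\pi_1(C)$ into $\Liehat_{>k}$. So, modulo
$\Liehat_{>k}$,
$$
\iota_+\kappa(x)=\kappa_C(c_+(x))\equiv\kappa_C(c_-(x'))
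=\iota_-\kappa(x')\equiv\iota_-\varrho\,\kappa(x).
$$
Since $k$ is arbitrary and $\kappa(\pi)$ generates $\Liehat$ topologically, we
obtain
\begin{equation}\label{eq:generating}
\iota_+=\iota_-\circ\varrho .
\end{equation}

Next, apply Lemma~\ref{lem:graft} to every subset of the $b_i$-legs, or of the
$a_i$-legs, of an element $y\in\Liehat$, and sum over the subsets. This gives
$y\star Y=\iota_-(y)\sqcup Y$ and $Y\star y=\iota_+(y)\sqcup Y$. Hence
\eqref{eq:generating} yields
$$
Y\star y=\iota_-(\varrho(y))\sqcup Y=\varrho(y)\star Y,
$$
which is \eqref{eq:conjugation}.

Let $z:=\log_\star Y$, which is a series of trees. In $z\star y-y\star z$, the
terms without gluing cancel, and the terms with two gluings or more are looped.
The remaining terms replace one $a_i$ in $y$ by $\nabla_{b_i}z$, or one $b_i$ by
$-\nabla_{a_i}z$. By \eqref{eq:eta}, we get $z\star y-y\star z=-\eta(z)(y)$. So
the conjugation by $Y=\exp_\star(z)$ is $\exp(-\eta(z))$, which proves
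\eqref{eq:log}.

So far, we have only used that $\thetaZ$ is group-like. Since $\eta(z)$ kills
$\omega$, formula \eqref{eq:log} shows that $\rhoZ(C)$ fixes $\omega$ for every
$C\in\cyl$. By Lemma~\ref{lem:twist}, $\thetaZ$ is symplectic. The last assertion
follows from the injectivity of $\eta$.
\end{proof}

\begin{remark}
Formula \eqref{eq:conjugation} is \cite[Theorem 5.8]{Mas}, whose right-hand side
is written as $\log_\sqcup(Y\star\exp_\sqcup(y)\star Y^{-1})$ modulo the trees
with several $r$-legs. Indeed, this product reduces to $\varnothing$ for $r=0$,
so that its logarithm has no $r$-free part and has the same $r$-linear part as
the product itself. Besides, \eqref{eq:generating} says that $\log_\sqcup Z(C)$
is a generating function for $\rhoZ(C)$, in the sense of classical mechanics.
\end{remark}

Finally, we recover \cite[Theorem 5.10]{Mas}.

\begin{corollary}\label{cor:Morita}
A homology cylinder $C$ belongs to $\cyl[k]$ if and only if $\ZYt(C)$ vanishes in
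degrees $1,\dots,k-1$. In this case, $\ZYt_{[k,2k[}(C)$ is a linear combination
of trees, and
$$
\eta\big(\ZYt_{[k,2k[}(C)\big)=-\tauZ_{[k,2k[}(C),
\qquad
\Phi\big(\ZYt_{[k,2k[}(C)\big)=\thetaZ_*\big(m_k(C)\big).
$$
\end{corollary}

\begin{proof}
By \eqref{eq:log}, each of the two conditions means that $z=\log_\star\ZYt(C)$
starts in degree $\geq k$. Then $\ZYt(C)=\varnothing+z$ in degrees $<2k$. The
first identity follows from \eqref{eq:log} and \eqref{eq:truncation}, and the
second from Theorem~\ref{th:Morita}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} D.~Bar-Natan, \emph{Vassiliev homotopy string link invariants},
J. Knot Theory Ramifications 4 (1995), 13--32.

\bibitem{CHM} D.~Cheptea, K.~Habiro and G.~Massuyeau, \emph{A functorial LMO
invariant for Lagrangian cobordisms}, Geom. Topol. 12 (2008), 1091--1170.

\bibitem{GL} S.~Garoufalidis and J.~Levine, \emph{Tree-level invariants of
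three-manifolds, Massey products and the Johnson homomorphism},
arXiv:math/9904106.

\bibitem{Habegger} N.~Habegger, \emph{Milnor, Johnson, and tree level
perturbative invariants}, preprint (2000).

\bibitem{HM} N.~Habegger and G.~Masbaum, \emph{The Kontsevich integral and
Milnor's invariants}, Topology 39 (2000), 1253--1289.

\bibitem{Habiro} K.~Habiro, \emph{Bottom tangles and universal invariants},
Algebr. Geom. Topol. 6 (2006), 1113--1214.

\bibitem{survey} K.~Habiro and G.~Massuyeau, \emph{From mapping class groups to
monoids of homology cobordisms: a survey}, arXiv:1003.2512.

\bibitem{IO} K.~Igusa and K.~Orr, \emph{Links, pictures and the homology of
nilpotent groups}, Topology 40 (2001), 1125--1166.

\bibitem{Katz} R.~Katz, \emph{Elliptic associators and the LMO functor},
arXiv:1412.7848.

\bibitem{Kawazumi} N.~Kawazumi, \emph{Cohomological aspects of Magnus
expansions}, arXiv:math/0505497.

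\bibitem{Lazard} M.~Lazard, \emph{Lois de groupes et analyseurs},
Ann. Sci. \'Ecole Norm. Sup. 72 (1955), 299--400.

\bibitem{Levine} J.~Levine, \emph{Addendum and correction to: ``Homology
cylinders: an enlargement of the mapping class group''},
Algebr. Geom. Topol. 2 (2002), 1197--1204.

\bibitem{Mas} G.~Massuyeau, \emph{Infinitesimal Morita homomorphisms and the
tree-level of the LMO invariant}, Bull. Soc. Math. France 140 (2012), 101--161;
arXiv:0809.4629.

\bibitem{Morita} S.~Morita, \emph{Abelian quotients of subgroups of the mapping
class group of surfaces}, Duke Math. J. 70 (1993), 699--726.

\bibitem{Nozaki} Y.~Nozaki, \emph{An extension of the LMO functor},
arXiv:1505.02545.

\bibitem{Quillen} D.~Quillen, \emph{Rational homotopy theory},
Ann. of Math. 90 (1969), 205--295.

\bibitem{Reutenauer} C.~Reutenauer, \emph{Free Lie algebras},
Oxford University Press, 1993.

\bibitem{Stallings} J.~Stallings, \emph{Homology and central series of groups},
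J. Algebra 2 (1965), 170--181.

\bibitem{Vera} A.~Vera, \emph{Johnson--Levine homomorphisms and the tree
reduction of the LMO functor}, arXiv:1712.00073.

\bibitem{Weibel} C.~Weibel, \emph{An introduction to homological algebra},
Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
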